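\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,top=3cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\pair}[2]{\langle\!\langle #1,#2\rangle\!\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\title{The backward shift on vector-valued Hardy spaces for $0<p<1$}
\author{Claude}
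\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper we describe the closed backward shift invariant subspaces of $H^p(\D,\C^n)$ for $0<p<1$. The case $n=1$ is a theorem of Aleksandrov from 1979. We show that every such subspace is the closed span of a model space and of rational functions with poles on the unit circle. When $1/p$ is not an integer we obtain a complete parametrisation, by a matrix inner function together with a module of H\"older functions of order $1/p-1$. The proof combines a spectral synthesis theorem for modules of distributions with the finiteness principle for Whitney's extension problem. When $1/p$ is an integer and $n\geq2$ we show that the corresponding parametrisation fails.
\end{abstract}

\section{Introduction}

This paper is concerned with the backward shift $B$ on the vector-valued Hardy space $H^p(\D,\C^n)$ in the range $0<p<1$, where the space is not locally convex. Our aim is to find all of its closed invariant subspaces. Background on Hardy spaces and the backward shift is given in \cite{CR,Duren}.

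For $1<p<\infty$ the answer follows by duality from the Beurling--Lax theorem \cite{Lax}. The invariant subspaces are the Toeplitz kernels
\begin{equation}\label{Y}
Y_\Theta=\{f\in H^p(\D,\C^n):\Theta^*f\in\overline{H^p_0}\},
\end{equation}
where $\Theta$ is a matrix inner function. The definition \eqref{Y} still makes sense for $p<1$, but there are then many more invariant subspaces, because $(1-\overline\zeta z)^{-1}$ is an eigenvector of $B$ for each $\zeta\in\T$. Duality is no longer enough to find them, since there are proper closed subspaces which are weakly dense \cite{DRS}.

The scalar problem was solved by Aleksandrov \cite{Al}; see also \cite[Chapter 6]{CR}, and \cite{LM} for a recent application. A proper invariant subspace of $H^p$ is determined by an inner function $\theta$, a closed set $F\subseteq\T$ and a function $k$ on $F$ with integer values. It consists of the functions in $Y_\theta$ which continue analytically across $\T\setminus F$ and have a pole of order at most $k(\zeta)$ at each isolated point $\zeta$ of $F$ outside the spectrum of $\theta$. O'Loughlin \cite{OL} showed that minimal Toeplitz kernels of pairs of functions, both scalar and $\C^2$-valued, are governed by the backward shift on another space which is not locally convex, the Smirnov class, and he discusses the corresponding triples $(\theta,F,k)$ there. As far as we know, no description of the invariant subspaces of a vector-valued space of this kind has appeared.

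For $n\geq2$ a set of poles and their orders cannot suffice, because a pole also has a direction. Given a continuous function $h$ on $\T$, let $E_h$ be the closed span of the eigenvectors
\begin{equation}\label{Eh}
\frac{1}{1-\overline\zeta z}\begin{pmatrix}1\\ h(\zeta)\end{pmatrix},\qquad \zeta\in\T.
\end{equation}
We will see that, when $1/p$ is not an integer, different functions $h$ in the H\"older class $\Lambda_\alpha$, $\alpha=1/p-1$, give different subspaces. If instead $h$ belongs to $\Lambda_\alpha$ on no arc, then $E_h$ contains the poles in all directions.

In section 2 we attach an inner function $\Theta$ to each invariant subspace $E$ and show that $E\subseteq Y_\Theta$. In section 3 we convert $E$ into a module of distributions. In section 4 we prove our first main result, Theorem \ref{generators}: for every $0<p<1$, the space $E$ is the closed span of the model space $K_\Theta$ and of the rational functions in $E$ with poles on $\T$.

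Section 5 contains our second main result, Theorem \ref{main}. If $1/p$ is not an integer, the invariant subspaces are exactly the spaces
\begin{equation}\label{EW}
E(\Theta,W)=\{f\in Y_\Theta:\pair{f}{\Theta\psi}=\pair{\Theta^*f}{\psi}\text{ for all }\psi\in W\}.
\end{equation}
Here the brackets denote the duality between $H^p$ and $\Lambda_\alpha$, and $W$ is an arbitrary closed module of functions $\psi$ such that $\psi$ and $\Theta\psi$ both lie in $\Lambda_\alpha$. The subspace determines both parameters. In section 6 we show that for $p=1/2,1/3,\ldots$ and $n\geq2$ there are invariant subspaces which are not of this form. For these exponents Theorem \ref{generators} still describes every invariant subspace, but we do not determine which families of rational functions occur.

We do not use Aleksandrov's theorem, but we take from \cite{Al} the idea of using real Hardy spaces to replace local pieces of a function by rational functions. The duality computation in section 2 is of the kind used in \cite{ARR}, and our localisation arguments are modelled on Whitney's spectral theorem \cite{Wh}. The main outside tool is the finiteness principle for smooth extension, which originates with Brudnyi and Shvartsman \cite{BS} and which we use in the form due to Fefferman \cite{Fe} and Fefferman and Luli \cite{FL}.

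\subsection{Notations and convention}
\begin{itemize}
\item We fix $0<p<1$ and put $\alpha=1/p-1$. We let $N$ be the largest integer with $Np<1$. We call $p$ \emph{critical} if $1/p$ is an integer, that is, if $(N+1)p=1$.
\item We write $H^p_n$ for $H^p(\D,\C^n)$ and $Bf=(f-f(0))/z$. Invariant subspaces are closed and $B$-invariant.
\item $\overline{H^p_0}$ consists of the conjugates of the $H^p$ functions, scalar or vector, which vanish at $0$. We use freely that $N^+\cap L^p=H^p$, where $N^+$ is the Smirnov class.
\item An inner function is a bounded analytic $n$-by-$m$ matrix function $\Theta$, $0\leq m\leq n$, with $\Theta^*\Theta=I$ a.e.\ on $\T$. We put $K_\Theta=H^2_n\ominus\Theta H^2_m$.
\item $\RR_\zeta$ is the span of the functions $(1-\overline\zeta z)^{-j}v$ with $1\leq j\leq N$ and $v\in\C^n$.
\item $\Lambda_\alpha$ consists of the $C^{N-1}$ functions on $\T$, scalar or vector, whose derivative of order $N-1$ is H\"older of order $\alpha-N+1$. For critical $p$ this derivative is instead required to be in the Zygmund class.
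\item For a distribution $\mu$ on $\T$ we put $\mu_+=\sum_{j\geq0}\hat\mu(j)z^j$ and $\mu_-=\sum_{j<0}\hat\mu(j)\overline z^{|j|}$. The inner product of $\C^n$ is $\langle\cdot,\cdot\rangle$.
\end{itemize}

\section{The Toeplitz kernel containing an invariant subspace}

For every inner $\Theta$ the space $Y_\Theta$ is invariant and $Y_\Theta\cap H^2_n=K_\Theta$. If $E\subseteq H^p_n$ is any invariant subspace, then $E\cap H^2_n$ is an invariant subspace of $H^2_n$. By the Beurling--Lax theorem it equals $K_\Theta$ for an inner function $\Theta$, which is unique up to a constant unitary factor on the right.

\begin{thm}\label{kernel}
Let $E\subseteq H^p_n$ be invariant, with $E\cap H^2_n=K_\Theta$. Then $E\subseteq Y_\Theta$. Moreover, if $f\in E$ and $c\in\C^m$ is the coefficient of $\overline z$ in $\Theta^*f$, then $zf-\Theta c\in E$.
\end{thm}

\begin{proof}
Let $f\in E$ and put $w=(1+|f|)^{p-2}$. The space $L^2(w)$ contains $H^2_n$ and all the $B^jf$, and by H\"older's inequality it embeds continuously in $L^p$. So the closed span $\mathcal L$ in $L^2(w)$ of $K_\Theta$ and the $B^jf$, $j\geq0$, lies in $E$.

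Let $g\in L^2(1/w)\subseteq L^2$ satisfy $\int\langle k,g\rangle\,dm=0$ for all $k\in\mathcal L$. Then $g_+=\Theta\gamma$ for some $\gamma\in H^2_m$. Put $u=\langle f,g\rangle\in L^1$. As $B^jf=\overline z^j(f-\sum_{i<j}\hat f(i)z^i)$, we have
$$
\hat u(j)=\sum_{0\leq i<j}\langle\hat f(i),\hat g(i-j)\rangle,\qquad j\geq0.
$$
The right hand side is the $j$th Taylor coefficient of the analytic function $\langle f,g_-\rangle$. Hence $u_+=\langle f,g_-\rangle$, and taking boundary values gives
\begin{equation}\label{minus}
\langle f,g_+\rangle=u_-\in\overline{zN^+}.
\end{equation}

Let $q$ be outer with $|q|=(1+|f|)^{-1}$. Then $\overline qu_-\in L^2\cap\overline{zN^+}$, so
$$
\int\langle(\overline qf)_+,g\rangle\,dm=\int\overline q\,\langle f,g_+\rangle\,dm=0.
$$
As $g$ was arbitrary, $(\overline qf)_+\in\mathcal L\cap H^2_n=K_\Theta$. This says that $\overline q\,\Theta^*f\in\overline{H^2_0}$. Since $q$ is outer, $\Theta^*f\in\overline{H^p_0}$.

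Now \eqref{minus} reads $u_-=\langle\Theta^*f,\gamma\rangle$. Comparing coefficients of $\overline z$ we obtain
$$
\int\langle zf,g\rangle\,dm=\hat u(-1)=\langle c,\gamma(0)\rangle=\int\langle\Theta c,g\rangle\,dm.
$$
Therefore $zf-\Theta c\in\mathcal L\subseteq E$.
\end{proof}

This already gives a vector-valued form, for $p<1$, of the theorem of Douglas, Shapiro and Shields \cite{DSS}.

\begin{cor}
A subset $\mathcal F$ of $H^p_n$ fails to be cyclic for $B$ if and only if there is a non-zero $h\in H^\infty_n$ with $\langle f,h\rangle\in\overline{H^p_0}$ for all $f\in\mathcal F$.
\end{cor}

\begin{proof}
If $\mathcal F$ generates a proper invariant subspace, then $m\geq1$ because $H^2_n$ is dense in $H^p_n$, and we take a column of $\Theta$. Conversely, the condition $\langle f,h\rangle\in\overline{H^p_0}$ defines an invariant subspace which does not contain $h$.
\end{proof}

\section{Invariant subspaces as modules of distributions}

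We now identify $\T$ with $\R/2\pi\mathbb Z$ by $z=e^{ix}$. Let $\HH_d$ be the real Hardy space of $\C^d$-valued distributions $\mu$ on $\T$ with $\mu_+\in H^p_d$ and $\mu_-\in\overline{H^p_0}$. Trigonometric polynomials are dense in $\HH_d$. We write $\mu^\flat\in L^p$ for the sum of the boundary functions of $\mu_+$ and $\mu_-$. Thus $\mu^\flat=\mu$ for $\mu\in L^2$, while $\mu^\flat=0$ for a point mass.

Fix a sufficiently large integer $L\geq N+1$. A \emph{test function of scale $t$ at $x$} is a smooth scalar function $\phi$ supported in $[x-t,x+t]$ with $|\phi^{(j)}|\leq t^{-1-j}$ for $0\leq j\leq L$. Let $M_s\mu(x)$ be the supremum of $|\mu(\phi)|$ over the test functions of scale $t\leq s$ at $x$, and let $M=M_1$. We need two classical facts.
\begin{enumerate}
\item (\cite{FS}; see also \cite{CR}.) A distribution $\mu$ lies in $\HH_d$ if and only if $M\mu\in L^p$, and
$$
\|\mu\|:=\int_\T(M\mu)^p\,dx\asymp\|\mu_+\|_p^p+\|\mu_-\|_p^p.
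$$
\item (\cite{DRS}.) The dual of $\HH_d$ is the $\C^d$-valued class $\Lambda_\alpha$, under the pairing
$$
\pair{\mu}{\Psi}=\lim_{r\to1^-}\sum_jr^{|j|}\langle\hat\mu(j),\hat\Psi(j)\rangle.
$$
\end{enumerate}
Note that $\|\cdot\|$ is subadditive and homogeneous of degree $p$. Distances in $\HH_d$ refer to it.

For a smooth scalar $\chi$ we have $M(\chi\mu)\leq C\|\chi\|_{C^L}M\mu$, and by density $(\chi\mu)^\flat=\chi\mu^\flat$. We also have
\begin{equation}\label{small}
\limsup_{s\to0}\int_\T(M_s\mu)^p\,dx\leq C\int_\T|\mu^\flat|^p\,dx,\qquad\mu\in\HH_d.
\end{equation}
Indeed, this is clear for a trigonometric polynomial $q$, and it follows in general from $M_s\mu\leq M_sq+M(\mu-q)$.

A \emph{module} is a closed subspace of $\HH_d$ which is invariant under multiplication by $z$ and $\overline z$, and hence by every smooth function. Fix an inner function $\Theta$, put $d=n+m$, and define
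$$
V=\{(\phi,\Theta^*\phi):\phi\in L^\infty(\T,\C^n)\},\qquad
\ZZ=\{(\mu,\nu)\in\HH_n\times\HH_m:\nu^\flat=\Theta^*\mu^\flat\}.
$$
We call a module $X$ \emph{admissible} if $V\subseteq X\subseteq\ZZ$. There are continuous linear maps
$$
\pi:\ZZ\to Y_\Theta,\quad\pi(\mu,\nu)=\mu_+-\Theta\nu_+,\qquad\quad
\iota:Y_\Theta\to\ZZ,\quad\iota f=(f,\Theta^*f).
$$
In the second, $f$ is regarded as an analytic distribution and $\Theta^*f$ as an anti-analytic one. The range of $\pi$ lies in $Y_\Theta$ because
\begin{equation}\label{pi}
\Theta^*\pi(\mu,\nu)=\nu_--\Theta^*\mu_-.
\end{equation}
Clearly $\pi\iota f=f$, and $\pi(V)\subseteq Y_\Theta\cap H^2_n=K_\Theta$.

\begin{prop}\label{dictionary}
The map $E\mapsto\pi^{-1}(E)$ is a bijection from the invariant subspaces with $E\cap H^2_n=K_\Theta$ onto the admissible modules. Its inverse is $X\mapsto\pi(X)=\iota^{-1}(X)$.
\end{prop}

\begin{proof}
Let $\rho=(\mu,\nu)\in\ZZ$ and $f=\pi\rho$, and let $c$ be the coefficient of $\overline z$ in $\Theta^*f$. Then
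\begin{align*}
\pi(\overline z\rho)-Bf&=(B\Theta)\hat\nu(0),\\
\pi(z\rho)-(zf-\Theta c)&=\hat\mu(-1)+\Theta(c-\hat\nu(-1)).
\end{align*}
The left hand sides lie in $Y_\Theta$ and the right hand sides are bounded, so both differences lie in $K_\Theta$. By Theorem \ref{kernel} it follows that $\pi^{-1}(E)$ is an admissible module, and that its image under $\pi$ is $E$.

Conversely, let $X$ be admissible. If $\pi(\mu,\nu)=0$, then \eqref{pi} gives
$$
(\mu,\nu)=(\Theta\nu_+,\nu_+)+(\mu_-,\Theta^*\mu_-).
$$
Approximating $\nu_+$ and $\overline{\mu_-}$ by polynomials, we see that $(\mu,\nu)$ is in the closure of $V$. So $\ker\pi\subseteq X$. Hence $E=\pi(X)$ equals $\iota^{-1}(X)$, is closed, and satisfies $\pi^{-1}(E)=X$. It contains $K_\Theta$, because $\iota(K_\Theta)$ is in the $L^2$ closure of $V$. Thus $E\cap H^2_n=K_\Theta$, and the first identity above shows that $E$ is invariant.
\end{proof}

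\section{Generators of an invariant subspace}

Let $\PP_a$ be the span of the distributions $\delta_a^{(j)}v$ with $0\leq j<N$ and $v\in\C^d$. Since
\begin{equation}\label{dirac}
M\delta_a^{(j)}(x)\leq|x-a|^{-j-1},
\end{equation}
we have $\PP_a\subseteq\HH_d$. Also $r^\flat=0$ for $r\in\PP_a$, so $\PP_a\subseteq\ZZ$. For $\C^n$-valued distributions, $r\mapsto r_+$ maps $\PP_a$ bijectively onto $\RR_{e^{ia}}$.

In what follows $I=[a-\ell,a+\ell]$ with $0<\ell\leq1/10$, and $kI$ is its concentric dilate. We put
$$
[\rho]_I=\int_{4I}(M\rho)^p\,dx.
$$
A \emph{bump on $I$} is a smooth function $\chi$ supported in $2I$ with $|\chi^{(j)}|\leq C\ell^{-j}$ for $j\leq L$. If $\rho$ is supported in $I$ and $b\in I$, we write $m_j(\rho,b)=\rho((x-b)^j)$. We let $T_b\rho$ be the element of $\PP_b$ which has the same moments $m_0,\ldots,m_{N-1}$ as $\rho$.

\begin{lem}\label{local}
Let $\mu,\rho\in\HH_d$, with $\rho$ supported in $I$, and let $b\in I$.
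\begin{enumerate}
\item If $\chi$ is a bump on $I$, then $M(\chi\mu)\leq CM_{6\ell}\mu$ on $4I$.
\item We have $|m_j(\rho,b)|\leq C\ell^{j+1}\inf_{4I}M\rho$ for $j\leq N$, and $[T_b\rho]_I\leq C[\rho]_I$.
\item If $p$ is not critical, then $\|\rho-T_b\rho\|\leq C[\rho]_I$. If $p$ is critical, then
$$
\|\rho-T_b\rho\|\leq C[\rho]_I+C|m_N(\rho,b)|^p\log(1/\ell).
$$
In both cases $\|\rho-T_b\rho\|\leq C[\rho]_I\log(1/\ell)$.
\end{enumerate}
\end{lem}

\begin{proof}
If $\phi$ is a test function of scale $t$ at $x\in4I$, then $\chi\phi$ is a bounded multiple of a test function of scale $\min(t,6\ell)$ at $x$. This proves 1. Multiplying by a bump which equals $1$ near $I$, we see in the same way that for every smooth $\phi$
\begin{equation}\label{test}
|\rho(\phi)|\leq C\ell\,\Big(\inf_{4I}M\rho\Big)\max_{j\leq L}\,\ell^j\sup_{2I}|\phi^{(j)}|.
\end{equation}
As $\ell\inf_{4I}(M\rho)^p\leq[\rho]_I$, part 2 follows from \eqref{test} and \eqref{dirac}.

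It remains to estimate $M(\rho-T_b\rho)$ at a point $x\notin4I$. A test function $\phi$ at $x$ whose support meets $I$ has scale at least $|x-b|/2$. We expand $\phi$ about $b$ up to degree $N$ and apply \eqref{test} to the remainder. This gives
$$
M(\rho-T_b\rho)(x)\leq C\,\frac{|m_N(\rho,b)|}{|x-b|^{N+1}}+C\,\frac{\ell^{N+2}\inf_{4I}M\rho}{|x-b|^{N+2}}.
$$
Now integrate the $p$th power. The second term contributes at most $C[\rho]_I$. The first contributes at most $C|m_N(\rho,b)|^p\log(1/\ell)$ if $(N+1)p=1$, and at most $C[\rho]_I$ if $(N+1)p>1$. The last assertion follows from part 2.
\end{proof}

Fix an admissible module $X$ and put $J_a=X\cap\PP_a$. This space is invariant under multiplication by smooth functions. Both $\dist(\cdot,J_a)$ and $\dist(\cdot,X)$ define $p$-norms on the finite-dimensional space $\PP_a/J_a$. So there is a constant $\kappa(a)<\infty$ with
\begin{equation}\label{angle}
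\dist(r,J_a)\leq\kappa(a)\dist(r,X),\qquad r\in\PP_a.
\end{equation}
In particular, if $\rho\in X$ is supported in $I$ and $b\in I$, then
\begin{equation}\label{angle2}
\dist(T_b\rho,J_b)\leq\kappa(b)\|\rho-T_b\rho\|,\qquad
\dist(\rho,J_b)\leq(1+\kappa(b))\|\rho-T_b\rho\|.
\end{equation}
The function $\kappa$ need not be bounded, and we will deal with this by a category argument. For critical $p$ we must also remove the logarithm in Lemma \ref{local}, which is done by using a second point.

\begin{lem}\label{two}
Let $\rho\in X$ be supported in $I=[a-\ell,a+\ell]$, and let $b\in I$ satisfy $|b-a|\geq\ell/4$. If $\kappa(a),\kappa(b)\leq k$, then $\dist(\rho,J_a+J_b)\leq C_k[\rho]_I$.
\end{lem}

\begin{proof}
If $p$ is not critical this is immediate from \eqref{angle2} and Lemma \ref{local}. Let $p$ be critical, and allow constants to depend on $k$.

Put $\rho_1=(x-a)\rho\in X$. By Lemma \ref{local}, $[\rho_1]_I$ and $[T_b\rho_1]_I$ are at most $C\ell^p[\rho]_I$. By \eqref{angle2} there is $r\in J_b$ such that $e=T_b\rho_1-r\in\PP_b$ satisfies
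$$
\|e\|\leq C\ell^p\log(1/\ell)[\rho]_I.
$$
The coefficients of $e$ are at most $C\|e\|^{1/p}$, so \eqref{dirac} gives $[e]_I\leq C\ell^{1-Np}\|e\|$. It follows that $[r]_I\leq C\ell^p[\rho]_I$.

Let $r'=(x-a)^{-1}r\in J_b$. Near $b$ the function $\ell/(x-a)$ agrees with a bump on $I$, so $[r']_I\leq C[\rho]_I$. Put $\rho'=\rho-r'\in X$. Since $\rho_1$ and $T_b\rho_1$ agree on polynomials of degree less than $N$,
$$
m_N(\rho',a)=(\rho_1-r)\big((x-a)^{N-1}\big)=e\big((x-a)^{N-1}\big).
$$
Hence $|m_N(\rho',a)|^p\leq C\|e\|$, and Lemma \ref{local} gives
$$
\|\rho'-T_a\rho'\|\leq C[\rho]_I+C\ell^p\log^2(1/\ell)[\rho]_I\leq C[\rho]_I.
$$
We conclude by applying \eqref{angle2} to $\rho'$ at the point $a$.
\end{proof}

Let $X_0\subseteq X$ be the closed span of $V$ and all the $J_a$. It is a module. For $\mu\in X$, let $Z(\mu)$ be the set of points $a$ for which there is no smooth $\chi$, equal to $1$ near $a$, with $\chi\mu\in X_0$. This set is closed, it is unchanged when an element of $X_0$ is added to $\mu$, and $Z(\chi\mu)\subseteq Z(\mu)\cap\supp\chi$. A partition of unity shows that $\mu\in X_0$ if $Z(\mu)$ is empty. In particular $\mu-\chi\mu\in X_0$ whenever $\chi=1$ near $Z(\mu)$.

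\begin{lem}\label{one}
If $\mu\in X$ and $Z(\mu)\subseteq\{a\}$, then $\mu\in X_0$.
\end{lem}

\begin{proof}
For $\ell=2^{-i}$ let $\chi_i$ be a bump on $I$ which is supported in $I$ and equals $1$ near $a$. Put $\rho_i=\chi_i\mu$. Then $\mu-\rho_i\in X_0$, so by \eqref{angle2} it is enough to show that $\liminf\|\rho_i-T_a\rho_i\|=0$.

By Lemma \ref{local}, $[\rho_i]_I\leq C\int_{4I}(M\mu)^p\,dx\to0$. This suffices if $p$ is not critical. If $p$ is critical we also have
$$
|m_N(\rho_i,a)|^p\leq C\ell\inf_{4I}(M\mu)^p\leq C\int_{2I\setminus I}(M\mu)^p\,dx.
$$
The right hand side is summable in $i$, so $\liminf i\,|m_N(\rho_i,a)|^p=0$, as required.
\end{proof}

\begin{prop}\label{synthesis}
Every admissible module $X$ is the closed span of $V$ and the spaces $J_a$, $a\in\T$.
\end{prop}

\begin{proof}
Suppose that $\mu\in X$ and that $Z=Z(\mu)$ is not empty. By Baire's theorem there are an integer $k$ and an open arc $U$ meeting $Z$ such that the points with $\kappa\leq k$ are dense in $Z\cap U$. Let $\chi_0$ be smooth, supported in $U$, and equal to $1$ near some point of $Z$. We obtain a contradiction by showing that $\mu_0=\chi_0\mu$ lies in $X_0$.

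Let $\lambda>0$. As $\mu_0\in\ZZ$, the function $\phi=\mu_0^\flat1_{\{|\mu_0^\flat|\leq\lambda\}}$ belongs to $V$. Put $\sigma=\mu_0-\phi$, so that $Z(\sigma)\subseteq Z\cap U$. For small $s$, take a smooth partition of unity $(\chi_i)$ subordinate to arcs of length $s$ with bounded overlap, such that $|\chi_i^{(j)}|\leq Cs^{-j}$ for $j\leq L$.

Fix $i$ and let $K=Z(\chi_i\sigma)$. If $K$ has at most one point, then $\chi_i\sigma\in X_0$ by Lemma \ref{one}. Otherwise let $\ell=2\operatorname{diam}K\leq2s$. Choose points $a$ and $b$ with $\kappa(a),\kappa(b)\leq k$, within $\ell/8$ of the two extreme points of $K$. With $I=[a-\ell,a+\ell]$ we then have $\ell/4\leq|a-b|\leq3\ell/4$ and $K\subseteq\frac58I$.

Let $\eta$ be a bump on $I$ which is supported in $I$ and equals $1$ on $\frac34I$. Then $\chi_i\sigma-\eta\chi_i\sigma\in X_0$, and $\eta\chi_i$ is a bump on $I$. Lemmas \ref{two} and \ref{local} give
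$$
\dist(\chi_i\sigma,X_0)\leq C_k[\eta\chi_i\sigma]_I\leq C_k\int_{4I}(M_{12s}\sigma)^p\,dx.
$$
Each interval $4I$ lies within distance $Cs$ of the support of the corresponding $\chi_i$, so these intervals have bounded overlap. Summing over $i$, letting $s\to0$ and using \eqref{small}, we find that
$$
\dist(\mu_0,X_0)=\dist(\sigma,X_0)\leq C_k\int_{\{|\mu_0^\flat|>\lambda\}}|\mu_0^\flat|^p\,dx.
$$
The right hand side tends to $0$ as $\lambda\to\infty$.
\end{proof}

We can now prove the first main result.

\begin{thm}\label{generators}
Let $0<p<1$ and let $E$ be an invariant subspace of $H^p(\D,\C^n)$, with $E\cap H^2_n=K_\Theta$. Then $E$ is the closed span of $K_\Theta$ and the spaces $E\cap\RR_\zeta$, $\zeta\in\T$.

Thus the invariant subspaces are exactly the closed spans of a model space and a family of invariant subspaces $R_\zeta\subseteq\RR_\zeta$, $\zeta\in\T$.
\end{thm}

\begin{proof}
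Let $X=\pi^{-1}(E)$. Let $\PP_a'$ consist of the elements of $\PP_a$ whose last $m$ coordinates vanish, and put $J_a'=X\cap\PP_a'$. Then $\pi(J_a')\subseteq E\cap\RR_{e^{ia}}$ and $\pi(V)\subseteq K_\Theta$. By Propositions \ref{dictionary} and \ref{synthesis} it is enough to show that each $r=(r_1,r_2)\in J_a$ lies in the closure of $V+J_a'$.

Let $g$ be the polynomial of degree less than $N$ on $I=[a-\ell,a+\ell]$, extended by zero, for which $T_ag=r_2$. By scaling, $|g|\leq C\ell^{-N}$. The function $\beta=(\Theta g,g)$ belongs to $V$, and Lemma \ref{local} gives
$$
\|\beta-T_a\beta\|\leq C\ell^{1-Np}\log(1/\ell)\to0\qquad(\ell\to0).
$$
Now $r-T_a\beta\in\PP_a'$ and $r-\beta\in X$, so $\dist(r-T_a\beta,X)\to0$. Since $\PP_a'$ is finite-dimensional, the argument for \eqref{angle} shows that $\dist(r-T_a\beta,J_a')\to0$. Hence $\dist(r-\beta,J_a')\to0$.
\end{proof}

\begin{rem}
The map $(f_0,\ldots,f_{n-1})\mapsto\sum_jz^jf_j(z^n)$ is an isomorphism of $H^p_n$ onto $H^p$ which carries $B$ to $B^n$. So our results also describe the closed subspaces of the scalar space $H^p$ which are invariant under a power of $B$.
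\end{rem}

\section{Invariant subspaces when $1/p$ is not an integer}

Different families $(R_\zeta)$ in Theorem \ref{generators} can generate the same subspace. We now find parameters with no such redundancy. The definitions make sense for all $0<p<1$.

Let $\Lambda_\Theta$ be the space of $\C^m$-valued $\psi\in\Lambda_\alpha$ such that $\Theta\psi$ agrees a.e.\ with a function in $\Lambda_\alpha$. For such $\psi$ put $\tilde\psi=(\Theta\psi,-\psi)$. The functions $\tilde\psi$ are exactly the elements of $\Lambda_\alpha$ which annihilate $V$.

A \emph{submodule} of $\Lambda_\Theta$ is a linear subspace $W$ with $zW=W$. We call it \emph{closed} if it contains every uniform limit of a sequence $\psi_k\in W$ for which $(\tilde\psi_k)$ is bounded in $\Lambda_\alpha$. A closed submodule is invariant under multiplication by smooth functions.

For any submodule $W$, the space
$$
X(W)=\{\rho\in\ZZ:\pair{\rho}{\tilde\psi}=0\text{ for all }\psi\in W\}
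$$
is an admissible module, and $\iota^{-1}(X(W))$ is the space $E(\Theta,W)$ of \eqref{EW}. By Proposition \ref{dictionary}, $E(\Theta,W)$ is invariant and meets $H^2_n$ in $K_\Theta$. If $r$ is a $\C^n$-valued element of $\PP_a$, then $r_+=\pi(r,0)$, and so
\begin{equation}\label{poles}
r_+\in E(\Theta,W)\iff\pair{r}{\Theta\psi}=0\text{ for all }\psi\in W.
\end{equation}
When $n=1$, this shows that Aleksandrov's parameters $F$ and $k$ record the common zeros of $\Theta W$ and their orders.

For the rest of this section $p$ is not critical. Thus $\Lambda_\alpha=C^{N-1,\beta}$ with $\beta=\alpha-N+1\in(0,1)$. The \emph{jet} of a function at $a$ is its Taylor polynomial of degree $N-1$ at $a$, and $\PP_a$ is dual to the space of $\C^d$-valued jets at $a$. We use the following finiteness principle.

\begin{thm}[Fefferman \cite{Fe}, Fefferman and Luli \cite{FL}]\label{finite}
Let $D\geq1$. There are constants $k^\#$ and $C$ with the following property. Let $A\subseteq\R$ be compact. For each $x\in A$ let $P_x$ be an $\R^D$-valued jet at $x$, and let $I_x$ be a module of such jets over the ring of real scalar jets at $x$. Suppose that for each $S\subseteq A$ with at most $k^\#$ points there is a function of norm at most $1$ in $C^{N-1,\beta}(\R,\R^D)$ whose jet lies in $P_x+I_x$ for all $x\in S$. Then there is a function of norm at most $C$ whose jet lies in $P_x+I_x$ for all $x\in A$.
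\end{thm}

The scalar statement in several variables is in \cite{Fe}. The vector statement is reduced to it in \cite{FL}, by realising a vector function as $\nabla_vF(x,0)$ for a scalar function $F(x,v)$ with one more derivative.

The next proposition is our substitute for the Hahn--Banach theorem.

\begin{prop}\label{HB}
Let $X$ be an admissible module and let $P$ be a jet at $a$ which annihilates $J_a$. Then some $\Psi\in\Lambda_\alpha$ annihilates $X$ and has jet $P$ at $a$.
\end{prop}

\begin{proof}
Let $A=[a-1/20,a+1/20]$, and let $S\subseteq A$ contain $a$ and have at most $k^\#+1$ points. Give the families of jets $(P_x)_{x\in S}$ the Whitney norm, which is the maximum of the coordinates of
$$
P_x^{(j)}(x)\quad\text{and}\quad|x-y|^{j-\alpha}(P_x-P_y)^{(j)}(x),\qquad x\neq y\text{ in }S,\quad j<N,
$$
in absolute value. The dual space is $\PP_S=\bigoplus_{x\in S}\PP_x$. The unit ball of its norm $\|\cdot\|_*$ is the absolutely convex hull of the distributions
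$$
\delta_x^{(j)}e\quad\text{and}\quad|x-y|^{j-\alpha}\big(\delta_x^{(j)}-T_y\delta_x^{(j)}\big)e,
$$
where $e$ runs through the standard basis of $\C^d$.

The number of these distributions is bounded independently of $S$. They are also uniformly bounded in $\HH_d$. Indeed, with $\ell=|x-y|$, \eqref{dirac} and Lemma \ref{local} give
$$
\|\delta_x^{(j)}-T_y\delta_x^{(j)}\|\leq C\ell^{1-(j+1)p}=C\ell^{(\alpha-j)p}.
$$
Here we have used that $p$ is not critical. Consequently
\begin{equation}\label{compare}
\|r\|\leq C\|r\|_*^p,\qquad r\in\PP_S,
\end{equation}
with $C$ independent of $S$.

Consider the subspace of those $r=\sum_{x\in S}r_x$ with $r_a\in\PP_a$ and $r_x\in J_x$ for $x\neq a$. For such $r$ we have $r-r_a\in X$. So by \eqref{angle} and \eqref{compare},
$$
|\pair{r_a}{P}|^p\leq C\dist(r_a,J_a)\leq C\kappa(a)\|r\|\leq C\kappa(a)\|r\|_*^p.
$$
We extend the functional $r\mapsto\pair{r_a}{P}$ to the normed space $\PP_S$. This gives a family of jets on $S$ which equals $P$ at $a$ and annihilates $J_x$ at each other point, with Whitney norm bounded independently of $S$. By Whitney's extension theorem \cite[Chapter VI]{St}, these are the jets of a function whose $C^{N-1,\beta}$ norm is bounded independently of $S$.

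The jets which annihilate $J_x$ form a module. So we can apply Theorem \ref{finite} with $D=2d$, taking $P_a=P$ and $I_a=\{0\}$, and taking $P_x=0$ and $I_x=J_x^\perp$ for $x\neq a$. We multiply the resulting function by a smooth function which is supported in $A$ and equals $1$ near $a$. This produces $\Psi\in\Lambda_\alpha$ which has jet $P$ at $a$ and annihilates every $J_x$, $x\in\T$.

By Proposition \ref{synthesis} it remains to show that $\Psi$ annihilates $V$. Let $\phi\in V$ and let $x$ be a Lebesgue point of $\phi$. For $I=[x-\ell,x+\ell]$ the function $\rho=\phi1_I/m(I)$ lies in $V$. As $\ell\to0$ we have $\|\rho-T_x\rho\|\leq C\ell^{1-p}\to0$ and $T_x\rho\to\phi(x)\delta_x$. Hence $\phi(x)\delta_x\in J_x$, and therefore $\langle\phi,\Psi\rangle=0$ a.e.
\end{proof}

We also need a version of Whitney's spectral theorem for closed submodules.

\begin{lem}\label{whitney}
Let $W$ be a closed submodule of $\Lambda_\Theta$ and let $\psi\in\Lambda_\Theta$. Suppose that for each $a\in\T$ there is $\psi_a\in W$ such that $\tilde\psi_a$ and $\tilde\psi$ have the same jet at $a$. Then $\psi\in W$.
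\end{lem}

\begin{proof}
Let $Z$ be the closed set of points $a$ for which there is no smooth $\chi$, equal to $1$ near $a$, with $\chi\psi\in W$. It is enough to show that $Z$ is empty. If it is not, Baire's theorem gives an open arc $U$ meeting $Z$ and an integer $k$ such that the points $a$ with $\|\tilde\psi_a-\tilde\psi\|_{\Lambda_\alpha}\leq k$ are dense in $Z\cap U$.

Take $\chi_0$ and the partition of unity $(\chi_i)$ at scale $s$ as in the proof of Proposition \ref{synthesis}. Let $\mathcal I$ be the set of $i$ for which $\supp(\chi_0\chi_i)$ meets $Z$. For $i\in\mathcal I$ choose one of the above points $a_i$ within distance $s$ of $\supp\chi_i$. Then
$$
\psi^s=\sum_{i\notin\mathcal I}\chi_0\chi_i\psi+\sum_{i\in\mathcal I}\chi_0\chi_i\psi_{a_i}\in W,\qquad
\tilde\psi^s-\chi_0\tilde\psi=\chi_0\sum_{i\in\mathcal I}\chi_i(\tilde\psi_{a_i}-\tilde\psi).
$$
Since $\tilde\psi_{a_i}-\tilde\psi$ has zero jet at $a_i$, each term of the last sum has $\Lambda_\alpha$ norm at most $Ck$, and its $j$th derivative is at most $Cks^{\alpha-j}$ for $j<N$. The supports have bounded overlap. So the sum is bounded in $\Lambda_\alpha$ and tends to $0$ uniformly as $s\to0$. Hence $\chi_0\psi\in W$, which is a contradiction.
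\end{proof}

The following is the main theorem of the paper.

\begin{thm}\label{main}
Let $0<p<1$, where $1/p$ is not an integer. The invariant subspaces of $H^p(\D,\C^n)$ are exactly the spaces $E(\Theta,W)$, where $\Theta$ is an inner function and $W$ is a closed submodule of $\Lambda_\Theta$.

The subspace $E=E(\Theta,W)$ determines $\Theta$, up to a constant unitary factor on the right, by $E\cap H^2_n=K_\Theta$. It then determines $W$ by
\begin{equation}\label{recover}
W=\{\psi\in\Lambda_\Theta:\pair{f}{\Theta\psi}=\pair{\Theta^*f}{\psi}\text{ for all }f\in E\}.
\end{equation}
\end{thm}

\begin{proof}
Let $E$ be invariant, with $E\cap H^2_n=K_\Theta$, and let $X=\pi^{-1}(E)$. Define $W$ by \eqref{recover}. Since $X=\iota(E)+\ker\pi$, and $\ker\pi$ lies in the closure of $V$, the space $W$ consists of those $\psi$ for which $\tilde\psi$ annihilates $X$. So $W$ is a submodule. It is closed, because trigonometric polynomials are dense in $\HH_d$.

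Clearly $X\subseteq X(W)$. If $r\in\PP_a\setminus J_a$, then some jet at $a$ annihilates $J_a$ but not $r$. By Proposition \ref{HB} it is the jet of a function which annihilates $X$. This function annihilates $V$, so it has the form $\tilde\psi$ with $\psi\in W$. Hence $r\notin X(W)$. The admissible modules $X$ and $X(W)$ therefore have the same intersection with every $\PP_a$, and by Proposition \ref{synthesis} they are equal. Thus $E=E(\Theta,W)$.

Now let $W$ be any closed submodule, and let $\psi$ belong to the right hand side of \eqref{recover} for $E=E(\Theta,W)$. Then $\tilde\psi$ annihilates $X(W)$. In particular it annihilates every $r\in\PP_a$ which annihilates all $\tilde\varphi$ with $\varphi\in W$. As $\PP_a$ is finite-dimensional, $\tilde\psi$ has the same jet at $a$ as some such $\tilde\varphi$. Lemma \ref{whitney} gives $\psi\in W$, which proves \eqref{recover}.
\end{proof}

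\subsection{Some consequences}

\begin{cor}
Suppose that $1/p$ is not an integer.
\begin{enumerate}
\item The closure of $K_\Theta$ in $H^p_n$ is $E(\Theta,\Lambda_\Theta)$. In particular $K_\Theta$ is dense in the Toeplitz kernel $Y_\Theta$ if and only if $\Lambda_\Theta=\{0\}$.
\item If $W$ is a closed submodule, the annihilator of $E(\Theta,W)$ in the dual of $H^p_n$ is $\Theta(W\cap H^2_m)$. In particular $E(\Theta,W)$ is weakly dense if and only if $W$ contains no non-zero analytic function.
\end{enumerate}
\end{cor}

\begin{proof}
For fixed $\Theta$, the correspondence in Theorem \ref{main} is a bijection which reverses inclusion. The smallest and largest subspaces with $E\cap H^2_n=K_\Theta$ are the closure of $K_\Theta$ and $Y_\Theta$. This proves 1.

If $\psi\in W\cap H^2_m$ and $f\in E(\Theta,W)$, then $\pair{f}{\Theta\psi}=\pair{\Theta^*f}{\psi}=0$. Conversely, let $\varphi\in\Lambda_\alpha\cap H^2_n$ annihilate $E(\Theta,W)$. The functional $(\mu,\nu)\mapsto\pair{\mu_+-\Theta\nu_+}{\varphi}$ is continuous on $\HH_d$ and vanishes on anti-analytic distributions. So it is represented by $(\varphi,-\psi)$ for some $\psi\in\Lambda_\alpha\cap H^2_m$. It annihilates $X(W)$, and hence $\varphi=\Theta\psi$ with $\psi\in W$.
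\end{proof}

\begin{exmp}
Suppose that $1/p$ is not an integer, and let $E_h$ be the closed span of the functions \eqref{Eh}. It lies in $Y_I=H^p_2\cap\overline{H^p_0}$, so $E_h\cap H^2_2=\{0\}$ and $\Theta=I$. By \eqref{recover} its module is
$$
W=\{(\psi_1,\psi_2)\in\Lambda_\alpha:\psi_1+\overline h\psi_2=0\}.
$$
If $h\in\Lambda_\alpha$, then $W$ determines $h$, and so $E_h$ does too. In general, \eqref{poles} shows that $(1-\overline\zeta z)^{-1}(0,1)^T$ lies outside $E_h$ if and only if $h$ is of class $\Lambda_\alpha$ near $\zeta$. Also $E_h=Y_I$ if and only if $h$ is of class $\Lambda_\alpha$ on no arc.

For instance, take the Weierstrass function $h=\sum_j2^{-j\gamma}z^{2^j}$ with $0<\gamma<1$. Then $E_h=Y_I$ exactly when $p<1/(1+\gamma)$. So the answer changes at an exponent which can be anywhere in $(1/2,1)$, whereas in the scalar case the parameters depend on $p$ only through $N$.
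\end{exmp}

\section{Invariant subspaces when $1/p$ is an integer}

For critical $p$ the estimate \eqref{compare} fails by a power of a logarithm. We finish by showing that this produces invariant subspaces which the dual class $\Lambda_\alpha$ does not detect.

\begin{thm}
Let $p=1/(N+1)$ with $N\geq1$, and let $n\geq2$. Then there is an invariant subspace of $H^p(\D,\C^n)$ which is not of the form $E(\Theta,W)$ for any inner function $\Theta$ and any submodule $W$ of $\Lambda_\Theta$.
\end{thm}

\begin{proof}
Let $e_1,e_2$ be the first two standard basis vectors of $\C^n$. For $i\geq5$ put
$$
x_i=2^{-i},\qquad\varepsilon_i=\exp(-2^i),\qquad y_i=x_i+\varepsilon_i,\qquad\tau_i=i\,2^i\varepsilon_i^N.
$$
Let $E$ be the closed span of the functions $r_+$, where $r$ runs through the distributions
$$
\delta_{x_i}^{(j)}e_1\quad(0\leq j<N)\qquad\text{and}\qquad\delta_{y_i}(e_1+\tau_ie_2).
$$
Then $E$ is an invariant subspace contained in $Y_I$. We will show that $(1-z)^{-1}e_2$ does not belong to $E$, but does belong to $E(\Theta,W)$ if $E=E(\Theta,W)$.

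Let $\mu_1e_1+\mu_2e_2$ be a finite linear combination of these distributions, and let $c_i$ be the coefficient of $\delta_{y_i}$ in $\mu_1$. Suppose that $s=|x-x_i|$ satisfies $2\varepsilon_i\leq s\leq x_i/10$. We test $\mu_1$ against $(\,\cdot-x_i)^N$ multiplied by a cut-off at scale $s$ which equals $1$ near $[x_i,y_i]$ and is supported in $[x_i-2s,x_i+2s]$. Only the point mass at $y_i$ contributes, so
$$
|c_i|\varepsilon_i^N\leq Cs^{N+1}M\mu_1(x).
$$
We raise this to the power $p$ and integrate over such $x$. As $\log(x_i/20\varepsilon_i)\geq2^{i-1}$, we obtain $(|c_i|\varepsilon_i^N)^p\leq C2^{-i}\|\mu_1\|$. Therefore
$$
\|\mu_2\|\leq C\sum_i|c_i\tau_i|^p\leq C\sum_i(i\,2^i)^p2^{-i}\|\mu_1\|\leq C\|\mu_1\|.
$$
Since $\mu_k^\flat=0$, we have $\|\mu_k\|\asymp\|(\mu_k)_+\|_p^p$ for $k=1,2$. So every $f\in E$ satisfies $\|f_2\|_p\leq C\|f_1\|_p$, and $(1-z)^{-1}e_2\notin E$.

Now suppose that $E=E(\Theta,W)$. Then $K_\Theta=E\cap H^2_n=\{0\}$, so we may take $\Theta=I$. Let $\psi\in W$. By \eqref{poles}, the derivatives of $\psi_1$ of order less than $N$ vanish at $x_i$, and
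$$
\psi_1(y_i)+\tau_i\psi_2(y_i)=0.
$$
The function $\psi_1^{(N-1)}$ is in the Zygmund class, so its modulus of continuity is $O(t\log(1/t))$. Taylor's formula gives $|\psi_1(y_i)|\leq C2^i\varepsilon_i^N$, and hence $|\psi_2(y_i)|\leq C/i$. Thus $\psi_2$ vanishes at $x=0$, for every $\psi\in W$. By \eqref{poles} this means that $(1-z)^{-1}e_2\in E$, which is a contradiction.
\end{proof}

\end{document}
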